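\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\err}{\mathcal{E}}
\allowdisplaybreaks

\title{\textbf{Exact Break-Size Thresholds for Generalized Laplace Estimation in Multiple Change-Points Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the breaks in a linear time series regression must be for Generalized Laplace (GL) estimators of the break dates to have their Bayes-type, or least-squares, limiting distribution. The existing theory treats a fixed number of breaks whose magnitude $v$ is such that $Tv^2$ grows polynomially. With the usual trimming, $Tv^2\to\infty$ is necessary and sufficient. With less trimming, or none, and scores that admit a Gaussian approximation, we obtain the threshold and its exact constant as a function of the trimming, the smoothing parameter and the number of breaks $m$. For fixed $m\ge2$ there is a phase transition when the Gaussian likelihood is raised to the power $\beta=2$. The threshold is bounded for $\beta<2$, of order $\log\log T$ at $\beta=2$, and $2(1-2/\beta)\log T$ for $\beta>2$. It is exact for every configuration of the breaks. For $m\to\infty$ we find the exact worst-case threshold. When $1\le\beta<2$ it equals $(6+4\sqrt2)\log m$, within a factor $1.46$ of a lower bound that applies to all estimators.
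\end{abstract}

\noindent\textbf{Keywords}: Asymptotic Distribution, Break Date, Change-point, Generalized Laplace, Phase Transition, Quasi-Bayes, Trimming.

\section{Introduction}

For the multiple change-points regression of Bai and Perron (1998), we determine how small the breaks can be before the limit theory for Generalized Laplace (GL) estimators of the break dates fails. As in Chernozhukov and Hong (2003), these estimators exponentiate a criterion function, here the sum of squared residuals, to form a Quasi-posterior. They then report its mean, its median or another minimizer of expected loss.

Casini and Perron (2022), henceforth CP, derived the limit law under shrinking shifts. Depending on a smoothing parameter, it is either the law of the least-squares (LS) estimator or a Bayes-type law of the kind found by Ibragimov and Has'minskii (1981). Their theorems have three restrictions. The number of breaks $m$ is fixed. The break magnitude $v$ satisfies $T^{1/2-\vartheta}v\to\infty$ for some $\vartheta>0$. With several breaks, each break fraction is sought in its own compact set, and these sets are disjoint and known.

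We remove these restrictions and locate the boundary of the region in which the limit law holds. Under standard time series conditions and the usual trimming, the law holds if and only if $Tv^2\to\infty$. Our main results let the trimming vanish and let $m$ grow. They are stated in terms of the energy $D$, the smallest loss of fit per omitted break, in units of the error variance. For fixed $m$, the limit law holds when $D$ is above an explicit threshold and fails when $D$ is below it. Let $\beta$ be the power to which the Gaussian likelihood is raised and $q$ the number of coefficients that change. Without trimming, the threshold is as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & $\beta<2$ & $\beta=2$ & $2<\beta<\infty$ & LS\\ \hline
$m=1$ & bounded & bounded & bounded & $2\log\log T$\\
$m\ge2$ fixed & bounded & $(q+2)\log\log T$ & $2(1-2/\beta)\log T$ & $2\log T$\\ \hline
\end{tabular}
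\end{center}
The general formula also covers sequences $\beta$ that approach $2$ or diverge. Integration therefore does more than change the shape of the limit law: GL estimators date breaks for which untrimmed LS is inconsistent. For $m\to\infty$ we obtain the exact worst-case threshold. For $\beta<2$ it is of order $\log m$, however large $T$ is, and no estimator attains a smaller order.

The closest earlier work concerns optimization-based estimators. For one change in the mean, limit laws under $Tv^2\to\infty$ are classical for weighted CUSUM estimators [Antoch, Hu\v{s}kov\'a and Veraverbeke (1995)], while the theory for untrimmed LS assumes $Tv^2/\log\log T\to\infty$ [Cs\"org\H{o} and Horv\'ath (1997)]. Qu and Perron (2007) treated multiple breaks in regressions under $T^{1/2}v/(\log T)^2\to\infty$. Verzelen et al.\ (2023) found the sharp detection threshold $2\log\log T$ for one change in the mean, and showed that a penalized estimator localizes an interior change at much lower energy. For an unknown number of changes with arbitrary spacing, they obtained optimal localization rates under an energy condition that is sharp up to an unspecified constant. Cho and Kirch (2022) derived limit laws for moving-sum estimators, given a successful selection step. On the Bayesian side, Shimizu (2023) studied one break of fixed size, and Berlind, Cappello and Madrid Padilla (2025) obtained localization rates for energies of larger order than $\log T$. To our knowledge, the transition at $\beta=2$ and the exact constants for $m\ge2$ are new, including the constants for LS.

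Several ideas in the proofs come from elsewhere. The transition has the same origin as freezing in the random energy model of Derrida (1981). Scale-dependent bounds on scan statistics go back to Siegmund and Venkatraman (1995) and D\"umbgen and Spokoiny (2001). Our second-moment calculation is a version of the double-sum method of Pickands (1969). For growing $m$ we use a contour argument in the manner of Peierls (1936).

Section \ref{sec:model} states the model and the assumptions. Section \ref{sec:fixed} defines the estimators and treats fixed $m$, Section \ref{sec:growing} treats $m\to\infty$, and Section \ref{sec:concl} concludes. The proofs are in the Mathematical Appendix.

\section{The Model and the Assumptions}\label{sec:model}

The model is
\begin{equation}
y_t=w_t'\phi+z_t'\delta_j+e_t,\qquad T_{j-1}<t\le T_j,\quad j=1,\dots,m+1,
\end{equation}
with $T_0=0$ and $T_{m+1}=T$. The regressors $w_t$ and $z_t$ have fixed dimensions $p$ and $q$; everything else may depend on $T$. The number $m$ is known, and is either fixed or divergent. Let $x_t=(w_t',z_t')'$, $\Delta_j=\delta_{j+1}-\delta_j$ and $n=T/(m+1)$. An interval $I$ is a set of consecutive dates and $|I|$ is its length. Define
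\[
V_I=\sum_{t\in I}x_tx_t',\qquad U_I=\sum_{t\in I}x_te_t,\qquad
Q(I)=\Big(\sum_{I}z_te_t\Big)'\Big(\sum_{I}z_tz_t'\Big)^{-1}\Big(\sum_{I}z_te_t\Big).
\]
The trimming parameter $h\ge1$ is the minimal length allowed for a fitted segment. Below, $K$ is a constant.

\begin{assumption}\label{a:breaks}
For all $j$, $\max(n/K,2h)\le T_j-T_{j-1}\le Kn$ and $v/K\le\|\Delta_j\|\le Kv$, where $v=v_T\to0$. If $m$ is fixed, $T_j/T\to\lambda_j$.
\end{assumption}

\begin{assumption}\label{a:design}
(i) For some $h_0\le h$ with $h_0=o(n)$, with probability tending to one, the eigenvalues of $V_I/|I|$ lie in $[1/K,K]$ whenever $|I|\ge h_0$. (ii) For some $\nu\ge2$ and all $I$, $\E\max_{J\subset I}\|U_J\|^\nu\le K|I|^{\nu/2}$.
\end{assumption}

We study the dates whose indices lie in a set $\I$ of fixed cardinality. For fixed $m$, $\I=\{1,\dots,m\}$. Let $A=nv^2$, let $J_i(u)$ be the interval between $T_i$ and $T_i+\lfloor u/v^2\rfloor$, and let
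\[
\V_{T,i}(u)=-\sum_{t\in J_i(u)}\big\{(z_t'\Delta_i)^2+2\,\mathrm{sgn}(u)\,z_t'\Delta_ie_t\big\}.
\]

\begin{assumption}\label{a:local}
For $i\in\I$: (i) uniformly in $|u|\le A/K$, the eigenvalues of $v^2V_{J_i(u)}$ lie between $|u|/K-\Op(1)$ and $\Op(1)(1+|u|)$; (ii) the processes $\V_{T,i}$ converge jointly in law, uniformly on compact sets, to independent processes $\V_i$. Each $\V_i$ consists of two independent Brownian motions issued from the origin, one on each half-line, with positive variances and negative drifts.
\end{assumption}

These are the usual conditions of the shrinkage framework, in the form in which the proofs use them. They allow serial correlation, lagged dependent variables and second moments that change across regimes. Assumption \ref{a:design}(ii) holds for $L^\nu$-mixingales with bounded magnitude indices and summable coefficients [Hansen (1991)]. Assumption \ref{a:local}(ii) is the local invariance principle used by Bai and Perron (1998) and CP. Exact constants require one more condition.

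\begin{assumption}\label{a:gauss}
There are $\sigma>0$ and i.i.d.\ $\mathscr N(0,I_q)$ vectors $\zeta_t$ such that
\[
\max_{|I|\ge h_0}\big|Q(I)/\sigma^2-\chi^2(I)\big|=\Op(1),\qquad\text{where }\ \chi(I)=|I|^{-1/2}\Big\|\sum_{t\in I}\zeta_t\Big\|.
\]
\end{assumption}

All four assumptions hold with $h_0=1$ in the Gaussian location model $y_t=\delta_j+e_t$, $e_t\sim$ i.i.d.\ $\mathscr N(0,\sigma^2)$, when the breaks are as in Assumption \ref{a:breaks}. More generally, suppose that $\sum_{s\le t}z_se_s=\sigma V^{1/2}\sum_{s\le t}\zeta_s+\Op(a_T)$ uniformly in $t$, and that $|I|^{-1}\sum_Iz_tz_t'=V+\Op(1/\log T)$ uniformly in $|I|\ge h_0$, with $V$ positive definite. Since $\max_I\chi^2(I)=\Op(\log T)$, Assumption \ref{a:gauss} then holds if $h_0\ge a_T^2\log T$. For changes in the mean, $a_T=\log T$ is available for i.i.d.\ errors with an exponential moment [Koml\'os, Major and Tusn\'ady (1976)], and $a_T=T^{1/\nu}$ for a wide class of dependent errors with $\nu>2$ moments [Berkes, Liu and Wu (2014)]. In the latter case $\sigma^2$ is the long-run variance.

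\section{Generalized Laplace Estimation}\label{sec:fixed}

\subsection{The Estimators and their Limit Law}

A partition $\tau=(\tau_1<\dots<\tau_m)$ is admissible if its $m+1$ segments have length at least $h$. Let $S_T(\tau)$ be its sum of squared residuals, minimized over the regression coefficients. The Quasi-posterior on the admissible partitions is
\begin{equation}
p_T(\tau)\propto\pi(\tau/T)\exp\{-\gamma_TS_T(\tau)\},\qquad\gamma_T\to\gamma\in(0,\infty].
\end{equation}
Our $\gamma_T$ is the smoothing sequence of CP divided by $T$ times the squared break size. For fixed $m$, the prior $\pi$ is bounded, and is continuous and positive at $(\lambda_1,\dots,\lambda_m)$. For $m\to\infty$ it is flat. The LS estimator, with ties broken at random, is covered as well: for each $T$, the flat-prior Quasi-posterior tends to its law as $\gamma_T\to\infty$, and $\gamma_T$ may diverge arbitrarily fast.

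For $\gamma<\infty$, let $\mu_i$ be the random probability measure with density proportional to $\exp\{\gamma\V_i(u)\}$. For $\gamma=\infty$, let it be the point mass at $\arg\max\V_i$.

\begin{defn}
The \emph{GL law} holds if the Quasi-posterior distribution of $(v^2(\tau_i-T_i))_{i\in\I}$ converges in law to $\bigotimes_{i\in\I}\mu_i$ in the Wasserstein metric of every order.
\end{defn}

Let $l\ge0$ be a convex loss of polynomial growth that vanishes exactly at zero. The GL estimator $\widehat T_i$ minimizes $s\mapsto\sum_\tau l(v^2(s-\tau_i))p_T(\tau)$. For power and check losses the factor $v^2$ plays no role. The GL law implies, jointly in $i\in\I$,
\begin{equation}\label{eq:est}
v^2(\widehat T_i-T_i)\overset{d}{\to}\arg\min_s\int l(s-u)\,\mu_i(du).
\end{equation}
Indeed, the rescaled risks are convex and their finite-dimensional distributions converge. The limiting risk has a unique minimizer: for $\gamma<\infty$ it is strictly convex, because $\mu_i$ has a positive density. Display \eqref{eq:est} is the conclusion of Theorems 3.1, 3.2, 5.1 and 5.2 of CP, which are written for $\gamma=1$, and of their Proposition 3.2, which has $\gamma=\infty$.

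\subsection{Asymptotic Results for a Fixed Number of Breaks}

The first result does not use the Gaussian approximation.

\begin{thm}\label{t:general}
Let $m$ be fixed and let Assumptions \ref{a:breaks}--\ref{a:local} hold. Suppose that either (a) $\liminf h/T>0$, or (b) $m=1$, $\nu>2$ and $\gamma<\infty$. Then the GL law holds if and only if $Tv^2\to\infty$.
\end{thm}

For general $h$ we need a finer measure of the size of the breaks. Let $d(\tau)$ be the value of $S_T(\tau)$ when $y_t$ is replaced by $y_t-e_t$. Let $d_k$ be its minimum over all partitions with at most $k$ dates, admissible or not. The \emph{energy} is
\begin{equation}
D=\min_{1\le l\le m_*}\frac{d_{m-l}}{l\,\sigma^2},\qquad m_*=\max(1,\lfloor m/2\rfloor).
\end{equation}
It has the same order as $A=nv^2$. With $2/0=\infty$, define
\[
\beta=2\sigma^2\gamma_T,\qquad L=1+\log(n/h),\qquad L_\beta=\min\{L,\ 2/(2-\beta)_+\},
\]
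\begin{equation}\label{eq:Lambda}
\Lambda=\begin{cases}2\log\min(L,1+\beta),&m=1,\\[2pt]
2(1-2/\beta)_+L+(q+2)\log L_\beta,&m\ge2.\end{cases}
\end{equation}
Conditions on $D$ are understood to hold with probability tending to one.

\begin{thm}\label{t:fixed}
Let $m$ be fixed, let Assumptions \ref{a:breaks}--\ref{a:gauss} hold, let $Tv^2\to\infty$ and let $\eta>0$.

(i) If $D\ge(1+\eta)\Lambda$, the GL law holds.

(ii) If $D\le(1-\eta)\Lambda$ and $\pi$ is bounded away from zero, the Quasi-posterior concentrates on partitions with a segment of length $o(T)$. In particular, the GL law fails.
\end{thm}

In case (ii), a small fixed neighborhood of the true break fractions has vanishing Quasi-posterior mass. Hence the GL estimator given by the quantile of level $1/(3m)$, or that of level $1-1/(3m)$, is inconsistent. For $\beta=\infty$, the LS estimator is inconsistent.

\subsection{Discussion of the Threshold}

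The following heuristic explains \eqref{eq:Lambda}. Two neighboring fitted dates can isolate an unusual stretch of noise. Among segments of length $ne^{-s}$, the best one reduces $S_T/\sigma^2$ by about $2s$, and so gains a factor $e^{\beta s}$. Both of its ends must be placed with precision $ne^{-s}$, which costs a factor $e^{-2s}$ in prior mass. Short segments therefore dominate exactly when $\beta>2$. The two dates can sit next to a true break and fit that break as well, so each such segment uses only one extra date. This is why $D$ measures the loss per omitted break, and why at most $m/2$ omissions matter.

The Quasi-posterior with $\gamma_T=1$, which CP use for inference, has $\beta=2\sigma^2$. If the trimming is removed, its phase depends on the units in which $y_t$ is measured, and it is critical at unit error variance. Any fixed $\gamma_T<1/\sigma^2$ makes $Tv^2\to\infty$ sufficient.

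\section{Models with a Growing Number of Change-Points}\label{sec:growing}

When $m\to\infty$, the noise makes some breaks look weaker than they are. If one break is dropped and its date is used far away, the indices of all dates in between are shifted. The limit law of even one date thus depends on the whole sample. With $\beta_1=\min(\beta,1)$, let
\begin{equation}\label{eq:Theta}
\Theta=\max_{0\le\rho\le\sqrt{2\log m}}\Big\{\rho+\sqrt{\Lambda+\rho^2+(4\log m-\rho^2)/\beta_1}\Big\}^2 .
\end{equation}
For $\beta\ge1$ this is $\Theta=\big(\sqrt{2\log m}+\sqrt{4\log m+\Lambda}\big)^2$.

\begin{thm}\label{t:growing}
Let $m\to\infty$, $p=0$ and $\eta>0$.

(i) Under Assumptions \ref{a:breaks}--\ref{a:gauss}, the GL law holds if $D\ge(1+\eta)\Theta$.

(ii) Take any sequences $m$, $h$ and $\gamma_T$ with $\log m=o(n)$ and $h=o(n)$. In the Gaussian location model there are breaks satisfying Assumption \ref{a:breaks} with $D\ge(1-\eta)\Theta$, and a set $\I$ of three consecutive indices, for which the GL law fails. Moreover, \eqref{eq:est} fails for some check loss.
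\end{thm}

For fixed $\beta\in[1,2)$ we have $\Theta\sim(6+4\sqrt2)\log m$, whatever the trimming. For untrimmed LS, $\Theta\sim(\sqrt{2\log m}+\sqrt{2\log(mT)})^2$. The next result provides a benchmark. Its constant is the one familiar from exact support recovery [cf.\ Butucea et al.\ (2018)].

\begin{prop}\label{p:lower}
Consider the Gaussian location model with $m\to\infty$ and $\log m=o(n)$, and let $i=3\lfloor m/6\rfloor$. For each $\eta\in(0,1)$ there is $K$ such that every estimator $\widetilde T_i$ satisfies $\sup\PP(|\widetilde T_i-T_i|>n/K)\ge1/2-o(1)$. The supremum is over breaks satisfying Assumption \ref{a:breaks}, with $h=1$, and $D\ge(8-\eta)\log m$.
\end{prop}

\section{Conclusions}\label{sec:concl}

We found the smallest energy at which the limit theory for GL estimators holds, as a function of the smoothing parameter, the trimming and the number of breaks. For $1\le\beta<2$, removing the trimming has no first-order cost, and the energy required is of the smallest possible order.

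The results have limits. For $m\to\infty$ the threshold is exact in the worst case rather than for each configuration, and all coefficients must be allowed to change. Throughout, $m$ is known, and regime lengths and break sizes are comparable across breaks. The exact constants rest on Assumption \ref{a:gauss}. We do not treat energies within a factor $1+o(1)$ of the threshold, and we do not claim that the constant $8$ in Proposition \ref{p:lower} is attained.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Antoch, J., M. Hu\v{s}kov\'a and N. Veraverbeke (1995). Change-point problem and bootstrap. \emph{Journal of Nonparametric Statistics} 5, 123--144.

Bai, J. and P. Perron (1998). Estimating and testing linear models with multiple structural changes. \emph{Econometrica} 66, 47--78.

Berkes, I., W. Liu and W. B. Wu (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Annals of Probability} 42, 794--817.

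Berlind, D., L. Cappello and O. H. Madrid Padilla (2025). A Bayesian framework for change-point detection with uncertainty quantification. arXiv:2507.01558.

Butucea, C., M. Ndaoud, N. A. Stepanova and A. B. Tsybakov (2018). Variable selection with Hamming loss. \emph{Annals of Statistics} 46, 1837--1875.

Casini, A. and P. Perron (2022). Generalized Laplace inference in multiple change-points models. \emph{Econometric Theory} 38, 35--65. arXiv:1803.10871.

Chernozhukov, V. and H. Hong (2003). An MCMC approach to classical estimation. \emph{Journal of Econometrics} 115, 293--346.

Cho, H. and C. Kirch (2022). Bootstrap confidence intervals for multiple change points based on moving sum procedures. \emph{Computational Statistics \& Data Analysis} 175, 107552.

Cs\"org\H{o}, M. and L. Horv\'ath (1997). \emph{Limit Theorems in Change-Point Analysis}. Wiley.

Derrida, B. (1981). Random-energy model: an exactly solvable model of disordered systems. \emph{Physical Review B} 24, 2613--2626.

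D\"umbgen, L. and V. G. Spokoiny (2001). Multiscale testing of qualitative hypotheses. \emph{Annals of Statistics} 29, 124--152.

Hansen, B. E. (1991). Strong laws for dependent heterogeneous processes. \emph{Econometric Theory} 7, 213--221.

Ibragimov, I. A. and R. Z. Has'minskii (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

Kim, J. and D. Pollard (1990). Cube root asymptotics. \emph{Annals of Statistics} 18, 191--219.

Koml\'os, J., P. Major and G. Tusn\'ady (1976). An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 34, 33--58.

Peierls, R. (1936). On Ising's model of ferromagnetism. \emph{Proceedings of the Cambridge Philosophical Society} 32, 477--481.

Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. \emph{Transactions of the American Mathematical Society} 145, 51--73.

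Qu, Z. and P. Perron (2007). Estimating and testing structural changes in multivariate regressions. \emph{Econometrica} 75, 459--502.

Shimizu, K. (2023). Asymptotic properties of Bayesian inference in linear regression with a structural break. \emph{Journal of Econometrics} 235, 202--219.

Siegmund, D. and E. S. Venkatraman (1995). Using the generalized likelihood ratio statistic for sequential detection of a change-point. \emph{Annals of Statistics} 23, 255--271.

Verzelen, N., M. Fromont, M. Lerasle and P. Reynaud-Bouret (2023). Optimal change-point detection and localization. \emph{Annals of Statistics} 51, 1586--1610.

\endgroup

\appendix
\section{Mathematical Appendix}

\subsection{Additional Notation}

We normalize $\sigma=1$ and write $\beta=2\gamma_T$ in all cases, so $\beta$ is bounded away from zero. Let $M=\log m$ and $H(\tau)=S_T(\tau)-\sum_te_t^2$. Then $p_T\propto\pi e^{-\beta H/2}$. Unless stated otherwise, $A\to\infty$. Positive constants $c,C$ may change from line to line; they depend neither on $T$ nor on the tolerance $\alpha$ used below. Inequalities between random quantities are asserted on an event whose probability tends to one, uniformly in the intervals and partitions involved. The symbol $o(A)$ stands for a term bounded by a deterministic sequence of that order.

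The sequence $\epsilon=\epsilon_T\to0$ decreases as slowly as needed. In particular $\epsilon^2n\ge h_0$ and $\epsilon^{-2}\le\log A$. An interval is \emph{short} if $|I|<\epsilon n$ and \emph{long} otherwise. It is \emph{terminal} if it contains $1$ or $T$. Its \emph{scale} is $s(I)=1+\lfloor\log_+(n/|I|)\rfloor$. Admissible segments have $s(I)\le L$, and short intervals of scale $s$ have lengths in $(ne^{-s},ne^{1-s}]$. With $s=s(I)$, define the level $\xi(I)$ and the excess $Y(I)$ by
\[
\xi(I)=(q+6)\log(1+\log s)+\begin{cases}2\log s,&I\text{ terminal},\\2s+(q+4)\log s,&\text{otherwise},\end{cases}
\qquad Y(I)=(\chi^2(I)-\xi(I))_+.
\]

The \emph{cost} of a fit is its sum of squared residuals when $y_t$ is replaced by $y_t-e_t$. By Assumption \ref{a:design}(i), for $\epsilon\le a\le1/(2K)$,
\begin{equation}\label{eq:miss}
\text{a fit with no date within $an$ of $T_j$ costs at least $caA$ on }(T_j-an,T_j+an].
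\end{equation}
These windows are disjoint, and deleting one true date costs at most $CA$. Thus $cA\le D\le CA$.

\subsection{Preliminary Lemmas}

Let $\I^+$ consist of the indices in $\I$ and their neighbors. Let $\N_\alpha=\{\tau:|\tau_i-T_i|\le\alpha n,\ i\in\I^+\}$.

\begin{lem}\label{l:local}
Let Assumptions \ref{a:breaks}--\ref{a:local} hold, with $m$ fixed or $p=0$. The GL law holds if, for all $\alpha>0$ and $k\ge1$,
\begin{equation}\label{eq:loc}
\sum_{\tau\notin\N_\alpha}\Big(1+\max_{i\in\I}v^2|\tau_i-T_i|\Big)^kp_T(\tau)=\op(1).
\end{equation}
\end{lem}

\begin{proof}
By a diagonal argument, \eqref{eq:loc} holds for a sequence $\alpha\to0$ with $\alpha\ge\epsilon$. It suffices to treat $p_T$ conditioned on $\N_\alpha$. For $\tau\in\N_\alpha$, consider the normal equations for the estimation errors of all coefficients if $m$ is fixed, and of $\delta_i,\delta_{i+1}$, $i\in\I$, if $p=0$. Their matrix has eigenvalues at least $cn$, and their right side is $\Op(\sqrt n+\alpha nv)$. These errors are therefore $\op(v)$ uniformly on $\N_\alpha$.

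Assumption \ref{a:design}(ii), applied on $|u|\le2^k$ for each $k$, gives $v\|U_{J_i(u)}\|\le\Op(1)(1+|u|)^{3/4}$. With Assumption \ref{a:local}(i),
\begin{equation}\label{eq:drift}
\V_{T,i}(u)\le\Op(1)-c|u|,\qquad |u|\le A/K.
\end{equation}
Let $u_i=v^2(\tau_i-T_i)$, and let $\tau'$ be $\tau$ with $\tau_i$ replaced by $T_i$. For fixed coefficients within $\op(v)$ of the truth, the sums of squares at $\tau$ and $\tau'$ differ by
\[
-\V_{T,i}(u_i)+\op(1)\big(v^2\|V_{J_i(u_i)}\|+v\|U_{J_i(u_i)}\|\big).
\]
The difference $S_T(\tau)-S_T(\tau')$ lies between the two values obtained with the LS coefficients of $\tau$ and of $\tau'$. Changing one date at a time gives
\begin{equation}\label{eq:expand}
S_T(\tau)=S^\circ-\sum_{i\in\I}\V_{T,i}(u_i)+\op(1)\Big(1+\sum_{i\in\I}|u_i|\Big),
\end{equation}
where $S^\circ$ depends only on the dates with indices outside $\I$. Given those dates, $(u_i)$ ranges over the whole lattice of mesh $v^2$ in $[-\alpha A,\alpha A]^{\I}$. The prior is constant there up to a factor $1+o(1)$.

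Pass to a subsequence and use Skorokhod's representation for the processes $\V_{T,i}$ and the random constants in \eqref{eq:drift} and \eqref{eq:expand}. If $\gamma<\infty$, dominated convergence of Riemann sums gives convergence to $\bigotimes\mu_i$ with all moments. Let $\gamma=\infty$. A continuous Gaussian process with nondegenerate increments has almost surely at most one maximizer [Kim and Pollard (1990), Lemma 2.6]. Take any neighborhood of the maximizer of $\sum_i\V_i(u_i)$. Outside it, $S_T$ eventually exceeds its maximum over a suitable smaller neighborhood by a positive multiple of $1+\sum|u_i|$. This gives convergence to the point mass with all moments. Both arguments are uniform in the dates outside $\I$, so they apply to the mixture over those dates.
\end{proof}

\begin{lem}\label{l:budget}
Suppose $M\le CA$. For all $k,r\ge1$ and all disjoint intervals $I_1,\dots,I_r$ of length at most $2Kn$ that lie in $k$ consecutive regimes,
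\[
Y(I_1)+\dots+Y(I_r)\le2M+(k+r)\sqrt A .
\]
The term $2M$ can be omitted if the $k$ regimes must include a prescribed one.
\end{lem}

\begin{proof}
We first show that, for a window $W$ of length $\ell$ and $x\ge1$,
\begin{equation}\label{eq:scan}
\PP\big(\chi^2(I)\ge x\text{ for some }I\subset W\text{ with }|I|\ge c\ell\big)\le Cx^{q/2+1}e^{-x/2}.
\end{equation}
We may take $x$ large. Let $I^\circ$ be the largest subinterval of $I$ with ends on a grid of mesh $\lceil\ell/x\rceil$. There are $O(x^2)$ choices of $I^\circ$. We have $\chi(I)\le\chi(I^\circ)+Z$, where $\sqrt{c\ell}\,Z$ is the sum of the largest norms of the partial sums of $\zeta_t$ over at most $\ell/x$ steps outward from each end of $I^\circ$. The variable $Z$ is independent of $\chi(I^\circ)$, and $\E e^{2Z\sqrt x}\le C$ by Doob's inequality. The chi-square tail bound gives
\[
\PP(\chi(I^\circ)\ge\sqrt x-z)\le Cx^{q/2-1}e^{-x/2+2z\sqrt x}
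\]
for $0\le z\le\sqrt x/2$, and the inequality is trivial for larger $z$. This proves \eqref{eq:scan}.

The intervals of scale $s$ that start in a given regime are covered by $Ce^s$ such windows, and the terminal ones by two. Summing \eqref{eq:scan} over $s$, the probability that some interval starting in that regime has $Y(I)\ge y$ is at most $\psi(y)=C(1+y)^{q/2+1}e^{-y/2}$.

Order $I_1,\dots,I_r$ in time. Prescribe the regimes in which they start and integers $y_l\ge0$. The probability that such intervals exist with $Y(I_l)\ge y_l$ is at most $\prod_l\psi(y_l)$. To see this, stop at the first time at which an interval meeting the first requirement ends, use the independence of the later $\zeta_t$, and repeat. Given the first of the $k$ regimes, there are at most $2^{k+r}$ choices of starting regimes. Also $\sum_y\psi(y)e^{(1-1/A)y/2}\le A^C$. Taking $y_l=\lfloor Y(I_l)\rfloor$, the claim fails with probability at most
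\[
(m+1)\sum_{k,r\ge1}2^{k+r}A^{Cr}\exp\big\{-\tfrac12(1-1/A)\big(2M+(k+r)\sqrt A-r\big)\big\}\to0 .
\]
For the last assertion, the factor $m+1$ is replaced by $k$.
\end{proof}

Define
\[
F(I)=\exp\big\{\tfrac\beta2\min(\chi^2(I),\xi(I))+\tfrac12(1-1/A)Y(I)\big\}.
\]
Its mean depends only on $|I|$ and on whether $I$ is terminal.

\begin{lem}\label{l:factor}
Suppose $\Lambda\le CA$, and consider $n^{-1}\sum\E F(I)$, summed over the lengths $h\le|I|<\epsilon n$. It is at most $e^{\beta(\Lambda+o(A))/2}$ for nonterminal $I$ if $m\ge2$, and for terminal $I$ if $m=1$. It is at most $e^{\beta o(A)}$ for terminal $I$ if $m\ge2$.
\end{lem}

\begin{proof}
Let $\bar\beta=\max(\beta,3/2)$. For nonterminal $I$, integration against the chi-square density gives $\E F(I)\le A^C\xi^{q/2-1}e^{(\bar\beta-1)\xi/2}$ with $\xi=\xi(I)\asymp s$. The sum is thus at most
\begin{equation}\label{eq:sum}
A^C\sum_{s\le L}e^{(\bar\beta-2)s}s^{\bar\beta(q+4)/2-3}(1+\log s)^{C\bar\beta}
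\le A^Ce^{(\beta-2)_+L}L_\beta^{\bar\beta(q+2)/2+\bar\beta-2}(1+\log L_\beta)^{C\bar\beta}.
\end{equation}
For $\beta<3/2$ this is at most $A^C$. For $\beta\ge3/2$ the claim follows from
\begin{equation}\label{eq:logs}
(1-2/\beta)_+\log L\le\log(1+\Lambda),\qquad\log L_\beta\le\Lambda,
\end{equation}
where the first inequality uses $L^t\le1+tL$ for $t\in[0,1]$.

For terminal $I$, $\E F(I)\le A^{q/2}e^{\beta\xi/2}$, and $\xi\le2(1+\eta)\log s+C_\eta$ for any $\eta\in(0,1)$. The maximum of $-s/2+\beta(1+\eta)\log s$ over $1\le s\le L$ is at most $\beta(1+\eta)\log\min\{L,4(1+\beta)\}$. So the sum is at most $\exp\{\beta(1+\eta)\log\min(L,1+\beta)+\beta o(A)\}$. For $m=1$, let $\eta\downarrow0$. For $m\ge2$, use $\min(L,1+\beta)\le4+2\Lambda$.
\end{proof}

The next lemma shows that two adjacent short segments gain no more than one.

\begin{lem}\label{l:pair}
Let $m\ge2$ be fixed and $\Lambda\le CA$. For some $C_1$, all adjacent short intervals $I,I'$ with scales $s\ge s'$ satisfy
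\begin{equation}\label{eq:pair}
Y(I)+Y(I')\le C_1\sqrt A,\qquad\chi^2(I)+\chi^2(I')\le2s+C_1\log(sA).
\end{equation}
For nonterminal $I,I'$, summing over both lengths in $[h,\epsilon n)$,
\[
n^{-2}\sum\E\big[e^{\beta(\chi^2(I)+\chi^2(I'))/2}\,\mathbf 1\{I,I'\text{ satisfy }\eqref{eq:pair}\}\big]\le e^{\beta(\Lambda+o(A))/2}.
\]
\end{lem}

\begin{proof}
Lemma \ref{l:budget} gives the first inequality in \eqref{eq:pair}, and also $\chi^2(J)\le C(s(J)+A)$ for $|J|\le n$. Put $t=s+A$. Round the ends of $I$ to a grid of mesh $\lceil ne^{-s}t^{-3}\rceil$, and the remaining end of $I'$ to a grid of mesh $\lceil ne^{-s'}t^{-3}\rceil$. This changes $\chi(I)$ and $\chi(I')$ by $O(1/t)$, and hence their squares by $O(1)$. There are at most $Ce^st^9$ rounded triples. For each, the sum of the two statistics is $\chi^2_{2q}$. A union bound over triples and scales gives the second inequality.

We have $\E[e^{\bar\beta\chi^2_{2q}/2};\chi_{2q}^2\le x]\le Cx^qe^{(\bar\beta-1)x/2}$. So the terms with a given $s'$ contribute at most $e^{-s'}e^{(\beta-2)_+L}(L_\beta A)^{C\bar\beta}$. If $\beta\ge3$, then $L\le CA$ and this suffices. If $\beta<3$, it suffices for $s'>L'=1+C'\log L_\beta$, with $C'$ large. For $s'\le L'$, bound the integrand by $F(I)F(I')e^{\beta o(A)}$. Apply Lemma \ref{l:factor} to $I$, and \eqref{eq:sum} with $L'$ in place of $L$ to $I'$. By \eqref{eq:logs}, the latter bound is at most $A^C$.
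\end{proof}

The last preliminary lemma gives the matching lower bounds.

\begin{lem}\label{l:spike}
Let $\beta\ge1$ and $h=o(n)$.

(i) Let $m\ge2$, let $W_1,\dots,W_k$ be disjoint intervals of length $\lfloor\epsilon n/2\rfloor$, and suppose $\Xi=\log k+\Lambda\to\infty$. Then
\[
\sum_{l\le k}\ \sum_{I\subset W_l,\,|I|\ge h}e^{\beta\chi^2(I)/2}\ge n^2\exp\big\{\tfrac\beta2(2\log k+\Lambda-o(\Xi))\big\}.
\]

(ii) If $m=1$ and $\Lambda\to\infty$, then $\sum_{h\le b<\epsilon n}e^{\beta\chi^2((0,b])/2}\ge n\exp\{\tfrac\beta2(1-o(1))\Lambda\}$.
\end{lem}

\begin{proof}
By a diagonal argument we may fix $\epsilon$ and a small $\eta>0$, and allow an error $C\eta\Xi$. For (i), passing to subsequences leaves two cases.

\emph{Case 1: $\log L_\beta=o(\Xi)$.} Let $\ell=h$ if $\beta>2$, and $\ell=\lfloor\epsilon n/8\rfloor$ otherwise. Put $s=\log(n/\ell)$ and $x=2s+2\log k-\eta\Xi$. Then $x\to\infty$ and $\log x=o(\Xi)$. Let $X$ count the intervals in the windows with $\ell\le|I|<2\ell$ and $\chi^2(I)\ge x$. We have
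\[
\E X\ge ckn\ell x^{-1/2}e^{-x/2}=\ell^2e^{\eta\Xi/2-o(\Xi)}.
\]
Each interval meets $O(\ell^2)$ others, so $\mathrm{Var}\,X\le C\ell^2\E X$. By Chebyshev's inequality $X\ge\ell^2$. The sum is thus at least $n^2e^{-2s+\beta x/2}$, as required.

\emph{Case 2: $\log L_\beta\ge c\,\Xi$.} Then $L_\beta\to\infty$ and $\beta\to2$. For integers $s\in[(1-2\eta)L_\beta,(1-\eta)L_\beta]$ put
\[
x_s=2s+2\log k+(q+4-\eta)\log L_\beta,\qquad b_s=(ne^{-s}/L_\beta)^2 .
\]
We have $L_\beta\le x_s\le3L_\beta$ and $b_s\ge1$. For $I$ of scale $s$ inside a window, let $E_I=\{x_s\le\chi^2(I)\le x_s+1\}$, and set $X=\sum_I\mathbf 1_{E_I}/b_{s(I)}$. Then
\[
\E X\asymp\sum_ske^sL_\beta^2\,L_\beta^{q/2-1}e^{-x_s/2}\asymp L_\beta^{\eta/2}\to\infty .
\]
Let $I'$ meet $I$ and have scale $s'\ge s$. Put $\varrho=|I\cap I'|/\sqrt{|I||I'|}$. The normalized sum over $I'$ is $\varrho$ times that over $I$ plus an independent $\mathscr N(0,(1-\varrho^2)I_q)$ vector. Since $x_{s'}\ge x_s$, this gives $\PP(E_{I'}\mid E_I)\le Ce^{-(1-\varrho)x_s/32}$.

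Consider $\sum_{I'}\PP(E_{I'}\mid E_I)/b_{s'}$. The terms with $\varrho\le1/2$ contribute at most $CL_\beta^3e^{2\eta L_\beta-L_\beta/64}\to0$. If $\varrho>1/2$, then $s'\le s+2$, and $1-\varrho$ is at least $ce^s/n$ times the total displacement of the two ends. These terms contribute at most $C$. Hence $\mathrm{Var}\,X\le C\E X$, and $X\ge1$. The sum in the lemma is then at least
\[
\min_sb_se^{\beta x_s/2}=n^2\min_s\exp\big\{\tfrac\beta2\big[2(1-2/\beta)s+2\log k+(q+4-4/\beta-\eta)\log L_\beta\big]\big\}.
\]
This gives (i), because $\beta\to2$, $L_\beta=L$ if $\beta\ge2$, and $(2-\beta)s\le2$ if $\beta<2$.

For (ii), let $S=\min(L,1+\beta)\to\infty$ and fix a large integer $R$. Put $b_l=R^l\lceil ne^{-S/2}\rceil$ for those $l\ge0$ with $b_l<\epsilon n/2$. Their number is of order $S$. The statistics $\chi^2((b_{l-1},b_l])$ are independent, so one of them exceeds $(2-o(1))\log S$. By a union bound, for every $l$, the sums of $\zeta_t$ over $(0,b_{l-1}]$ and over $(b_l,b]$, $b\le(1+1/R)b_l$, have squared norm at most $Cb_l(\log S)/R$. Hence $\chi^2((0,b])\ge(2-C/\sqrt R)\log S$ for at least $ne^{-S/2}/R\ge ne^{-\beta}/R$ values of $b$. Let $R\to\infty$.
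\end{proof}

\subsection{Proofs of Results in Section \ref{sec:fixed}}

\begin{lem}\label{l:global}
Let $m$ be fixed and let Assumptions \ref{a:breaks}--\ref{a:design} hold. For admissible $\tau$ with $r$ short segments,
\[
H(\tau)=d(\tau)-\sum_{I\text{ short}}Q(I)+o(A),\qquad d(\tau)\ge d_{m-r}-o(A).
\]
\end{lem}

\begin{proof}
Let $\theta$ collect trial values of the coefficient of $w_t$ and of the coefficients of $z_t$ on the long segments. Let $a$ be its distance from $(\phi,\delta_1,\dots,\delta_1)$. Let $H(\tau,\theta)$ and $d(\tau,\theta)$ be the two criteria, minimized over the coefficients of the short segments only. On a long segment they differ by a cross term of size $\Op(\sqrt n)(a+v)$.

On a short segment $I$, let $g$ be the noiseless residual for the coefficient $\delta_1$, and let $P$ be the projection on the regressors $z_t$, $t\in I$. The criteria differ there by $-Q(I)+2g'e-2g'Pe$. Since $\|g\|\le C(a+v)|I|^{1/2}$ and $\|Pe\|\le C\|U_I\||I|^{-1/2}$, both cross terms are again $\Op(\sqrt n)(a+v)$.

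Finally, $d(\tau,\theta)\ge c\epsilon na^2-CA$. So the total error is at most $\Op(\epsilon^{-1/2})\{d(\tau,\theta)+A\}^{1/2}$. Minimizing over $\theta$ and using $d(\tau)\le CA$ proves the first claim.

Every partition with at most $m$ dates has cost at most $CA$, and has a segment that shares an interval of length $cn$ with some regime. Its noiseless fit therefore estimates $\phi$ within $Cv$. By the normal equations, its coefficient on any segment of length at least $h_0$ is within $Cv$ of $\delta_1$. Merging the short segments into adjacent long ones thus costs at most $C\epsilon A$. This proves the second claim.
\end{proof}

\subsubsection*{Proofs of Theorem \ref{t:general} and Theorem \ref{t:fixed}(i)}

If $Tv^2$ is bounded along a subsequence, the rescaled Quasi-posterior is supported in a fixed compact set. The limit is not, so the GL law fails. Now let $A\to\infty$. By Lemma \ref{l:local}, it suffices to show that $p_T(\N_\alpha^c)\le e^{-c_\alpha A}$ for each small $\alpha$ and some $c_\alpha>0$.

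Lemma \ref{l:global} gives $H\le o(A)$ on $\N_\epsilon$. The normalizing constant of $p_T$ is therefore at least $n^me^{-\beta o(A)}$. If $\tau\notin\N_\alpha$, some true date has no fitted date within $\alpha n$, so $d(\tau)\ge c\alpha A$ by \eqref{eq:miss}. This disposes of the partitions without short segments and proves Theorem \ref{t:general}(a).

For Theorem \ref{t:general}(b), take $2/\nu<a<1$. Assumption \ref{a:design} and a union bound over scales give $Q(I)\le\Op(1)s(I)^a$ for short terminal segments. Hence
\[
n^{-1}\sum_Ie^{\beta Q(I)/2}\le C\sum_se^{-s+\Op(1)s^a}=\Op(1),
\]
and the same bound on $p_T(\N_\alpha^c)$ follows.

For Theorem \ref{t:fixed}(i), note that $\Lambda\le CA$ and $D-\Lambda\ge cA$. Fix which $r\ge1$ segments are short. By Lemma \ref{l:global}, $d(\tau)\ge\min(r,m_*)D-o(A)$. It remains to show that, over these partitions,
\begin{equation}\label{eq:Zr}
n^{-m}\sum_\tau\prod_{I\text{ short}}e^{\beta\chi^2(I)/2}\le\exp\big\{\tfrac\beta2\big(\min(r,m_*)\Lambda+o(A)\big)\big\}.
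\end{equation}
For $m\ge2$, divide the $m-1$ nonterminal segments into $\lfloor m/2\rfloor$ groups of at most two adjacent segments. If both members of a group are short, insert the indicator of \eqref{eq:pair}. For every other short segment use $e^{\beta\chi^2(I)/2}\le F(I)e^{\beta o(A)}$, which follows from Lemma \ref{l:budget}. The resulting factors are independent. Parametrize $\tau$ by the lengths of all segments but one long one. By Lemmas \ref{l:factor} and \ref{l:pair}, each group containing a short segment contributes at most $e^{\beta(\Lambda+o(A))/2}$ to the expectation, and the other factors contribute $e^{\beta o(A)}$. Markov's inequality gives \eqref{eq:Zr}. For $m=1$ there is a single short segment, which is terminal, and Lemma \ref{l:factor} applies directly. \qed

\subsubsection*{Proof of Theorem \ref{t:fixed}(ii)}

Here $\Lambda\ge cA\to\infty$, so $h=o(n)$ and eventually $\beta\ge1$. By Lemma \ref{l:global}, the sum of $e^{-\beta H/2}$ over partitions without short segments is at most $n^me^{\beta o(A)}$.

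Choose $l\le m_*$ with $d_{m-l}\le l(1-\eta)\Lambda$, and a fit attaining $d_{m-l}$. Give its short segments the coefficient $\delta_1$. As in Lemma \ref{l:global}, all coefficients are then within $Cv$ of the true ones. We can therefore move the dates to $m-l$ distinct interior points of a grid of mesh $\alpha n$, at a total extra cost of at most $C\alpha A$. Fix $\alpha$ so that this is at most $\eta\Lambda/2$.

Let $m\ge2$, so that $l\le m-l$. Attach to each of these points a window of length $\lfloor\epsilon n/2\rfloor$. Place two dates, at least $h$ apart, in each of $l$ windows, and one date in each of the others. Lemma \ref{l:spike}(i) with $k=1$ holds at all of the finitely many grid points. By Lemma \ref{l:global}, the sum of $e^{-\beta H/2}$ over these partitions is at least
\[
n^m\exp\big\{\tfrac\beta2\big(l\Lambda-d_{m-l}-\eta\Lambda/2-o(\Lambda)\big)\big\}\ge n^me^{\beta\eta\Lambda/5}.
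\]
For $m=1$, place the date in $[h,\epsilon n)$ and use Lemma \ref{l:spike}(ii) to obtain the same bound. Thus the partitions without short segments have vanishing mass. \qed

\subsection{Proofs of Results in Section \ref{sec:growing}}

Here $p=0$, so $H$ and $d$ are sums over segments of terms $H(I)$ and $d(I)$. Fix a small $\alpha>0$. A fitted date is an \emph{anchor at $j$} if it is within $\alpha n$ of $T_j$ and no other fitted date is within $2\alpha n$ of $T_j$. The points $0$ and $T$ count as anchors at $0$ and $m+1$.

A \emph{block} $B$ is the part of a partition between consecutive anchors, say at $j<j'$. It has $k=j'-j-1$ interior true dates and some number $k'$ of interior fitted dates. Its \emph{size} is $N=k+k'$ and its \emph{charge} is $\ch=k'-k$. The charges of the blocks of a partition sum to zero. Let $r$ be the number of short nonterminal segments in $B$. Let $H(B)$ and $d(B)$ be the sums over its segments.

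Given $D_*\asymp A$ and $\eta'>0$, a block is \emph{bad} in either of two cases:
\begin{enumerate}
\item[(B1)] $\ch\ne0$, or $r\ge1$, or $d(B)\ge D_*$;
\item[(B2)] (B1) fails, $j<i<j'$ for some $i\in\I^+$, and $d(B)\ge\eta'A$.
\end{enumerate}
For small $\alpha$, a block of size zero is not bad. A \emph{repair} of $B$ keeps its anchors and replaces its interior dates by one date within $\epsilon n$ of each interior true date. Let $Z(B)$ be the sum of $e^{-\beta H/2}$ over the repairs. For a number $G$, define the weight
\[
\omega(B)=e^{-\beta H(B)/2}\,\big(ne^{\beta G/2}\big)^{-\ch}\big/Z(B).
\]

\begin{lem}\label{l:peierls}
Let Assumptions \ref{a:breaks}, \ref{a:design} and \ref{a:gauss} hold, with $p=0$ and $m\ge2$. Let $D_*\asymp A$ be deterministic, with $D_*\ge(1+2\eta)\Theta$ and $d_{m-l}\ge lD_*$ for $1\le l\le m$. Then there is a deterministic $G$ with the following property. For every $\eta'>0$ and all sufficiently small $\alpha$ there is $c_\alpha>0$ such that
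\[
\sum_{j<j'}\Omega_{jj'}=\op(1),\qquad\Omega_{jj'}=\max\sum_{B\text{ bad}}\omega(B)e^{c_\alpha\beta AN}.
\]
The maximum is over the positions of the anchors at $j$ and $j'$, and the sum is over the interior dates.
\end{lem}

\begin{proof}
We have $M+\Lambda\le CA$. Let $\err$ denote a term bounded by $C\sqrt\alpha A+o(A)N$. Put $d=\min\{d(B),C_0AN\}$ with $C_0$ large. The lower bounds on $d(B)$ used below are all $O(AN)$, so they hold for $d$ as well.

\emph{Step 1: the criterion on a block.} By Lemma \ref{l:budget}, $Q(I)\le CA$ when $\epsilon n\le|I|\le2Kn$. An interval of length at most $an$ is the difference of two intervals with lengths in $[an,3an]$. Hence
\begin{equation}\label{eq:modulus}
v\|U_J\|\le C\sqrt a\,A\qquad\text{for }|J|\le an,\quad\epsilon\le a\le1/4 .
\end{equation}
Fitting the segments of a repair with the true coefficients gives $H\le\err$. So $Z(B)\ge n^ke^{-\beta\err}$.

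On a short segment $I$, let $g$ be the noiseless residual for the coefficient of a regime that meets $I$. Then $H(I)\ge-Q(I)-2|g'e|-2\|g\|Q(I)^{1/2}$. The last term is at most $Cv\|U_I\|$ in absolute value. By \eqref{eq:modulus}, $H(I)\ge-\chi^2(I)-o(A)$.

Cut each long segment at those true dates that are at least $\epsilon n$ from both of its ends. This yields $O(N)$ \emph{pieces}, with lengths in $[\epsilon n,2Kn]$. Let $f$ be the noiseless residual on the long segments, for any choice of coefficients. Write $f=\tilde f+g$, where $\tilde f$ is linear in $z_t$ on each piece, and $g$ has the form $\pm z_t'\Delta_l$ on $O(N)$ short intervals and vanishes elsewhere. Let $\tilde\rho^2\le CAN$ be the sum of $Q$ over the pieces. Then
\[
\|f+e\|^2-\|e\|^2\ge\|f\|^2-2(\|f\|+\|g\|)\tilde\rho-2|g'e|\ge\|f\|^2-2\|f\|\tilde\rho-o(A)N,
\]
and $\|f\|^2\ge d-o(A)N$.

Replace each piece $J$ by its largest subinterval $J^\circ$ with ends on a grid of mesh $\lceil\epsilon^2n\rceil$. Put $\rho^2=\sum\chi^2(J^\circ)$. Lemma \ref{l:budget} gives $\chi(J)\le\chi(J^\circ)+C\sqrt{\epsilon A}$, so $\tilde\rho^2\le\rho^2+o(A)N$. Minimizing over $\|f\|$ gives
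\begin{equation}\label{eq:Hblock}
-H(B)\le\sum_{I\text{ short}}\chi^2(I)+\rho^2-(\sqrt d-\rho)_+^2+o(A)N .
\end{equation}
Here and below we use that $\rho^2-(\sqrt d-\rho)_+^2$ is nondecreasing in $\rho$, and changes by $o(A)N$ when $\rho^2$ or $d$ changes by $o(A)N$ within $[0,CAN]$.

Let $Y=\sum_{I\text{ short}}Y(I)$. By Lemma \ref{l:budget}, $Y+\rho^2\le2M+o(A)N$. Consequently
\[
Y+(2M-Y-\rho^2)/\beta\le(2M-\rho^2)/\beta_1+o(A)N .
\]
Combining this with \eqref{eq:Hblock} and the definition of $F$, we obtain
\begin{equation}\label{eq:weight}
\omega(B)\le m^{-1}X(B)\,e^{\beta(\Psi+\err)/2},\qquad
X(B)=n^{-k'}e^{-\beta r\Lambda/2}e^{(1-1/A)\rho^2/2}\prod_{I\text{ short}}F(I),
\end{equation}
where
\[
\Psi=\Phi(d)+r\Lambda-G\ch,\qquad
\Phi(d)=\max_{0\le x\le\sqrt{2M}}\big\{x^2+(2M-x^2)/\beta_1-(\sqrt d-x)_+^2\big\}.
\]
In case (B2), the last part of Lemma \ref{l:budget} gives $Y+\rho^2\le o(A)N$. Then \eqref{eq:weight} holds without the factor $m^{-1}$ and with $\Psi=-d$.

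\emph{Step 2: lower bounds on $d$.} We claim that
\begin{equation}\label{eq:dlower}
N\le3|\ch|+Cd/(\alpha A),\qquad d\ge(r-\ch)D_*-\err .
\end{equation}
Let $k_0$ of the interior true dates have no fitted date within $\alpha n$. Each of the others has no anchor, so it has at least two fitted dates within $2\alpha n$. Thus $k'\ge2(k-k_0)$, which gives $N\le3|\ch|+4k_0$. By \eqref{eq:miss}, $d\ge c\alpha Ak_0$. This proves the first bound.

For the second, let $\varphi(t)$ be the minimum, over all partitions of $(0,t]$, of the cost plus $D_*$ times the number of segments. Set $\varphi(0)=0$. The function $\varphi$ is nondecreasing, and $\varphi(b)-\varphi(a)\le d((a,b])+D_*$. Also $\varphi(T_j)=jD_*$. Indeed, a partition of $(0,T_j]$ into $j-l$ segments, completed by the true dates, shows that its cost is at least $d_{m-l}\ge lD_*$. Moreover,
\begin{equation}\label{eq:lip}
\varphi(b)-\varphi(a)\le Cv^2(b-a+\epsilon n)\qquad\text{for }0<a<b\le a+\alpha n .
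\end{equation}
To prove \eqref{eq:lip}, extend to $b$ the last segment $I$ of an optimal partition of $(0,a]$. If $I$ is short, refit the extended segment with a true coefficient. If $I$ is long, it suffices to check that its fitted coefficient $\hat\delta$ is within $Cv$ of the true coefficients on $(a,b]$. When $I$ meets at most two regimes, this follows from the normal equations. Otherwise let $l$ be the last regime contained in $I$. Splitting it off saves at least $cn\|\hat\delta-\delta_l\|^2$ at a price of at most $2D_*$. Optimality gives $\|\hat\delta-\delta_l\|\le Cv$, as needed.

Now sum the increments of $\varphi$ over the segments of $B$. Use \eqref{eq:lip} for the $r$ short nonterminal segments and for the displacement of the two anchors. This gives $(k+1)D_*\le d(B)+(k'+1-r)D_*+\err$, which is the second bound in \eqref{eq:dlower}.

\emph{Step 3: the choice of $G$.} Let $G_0=\Lambda+2M/\beta_1$ and $\kappa=G_0/\Theta$. From \eqref{eq:Theta}, $1/6\le\kappa\le1$. For $t\ge1$ and $0\le x\le\sqrt{2M}$, the same display gives
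\[
(\sqrt{t\Theta}-x)^2\ge t(\sqrt\Theta-x)^2\ge t\{G_0+x^2+(2M-x^2)/\beta_1\}.
\]
Hence $\Phi(d)\le-\kappa d$ for $d\ge\Theta$. In addition, $\Phi\le2M/\beta_1$ and $\Phi$ is $1$-Lipschitz. Set $G=\kappa D_*/(1+\eta)$, so that $G-G_0\ge cA$. We show that every bad block satisfies
\begin{equation}\label{eq:Psi}
\Psi\le-c(d+A|\ch|)+\err .
\end{equation}
This is clear in case (B2). In case (B1), put $l=r-\ch$ and distinguish three situations.

If $l\ge1$, let $d^+=\max(d,lD_*)$, so that $d^+\le d+\err$ by \eqref{eq:dlower}. Then
\[
\Psi\le-\kappa d^++lG-r(G-\Lambda)+\err\le-\frac{\kappa\eta}{1+\eta}\,d^+-cAr+\err,
\]
and $|\ch|\le r+d^+/D_*$. If $l\le0$ and $d\ge\Theta$, then $\ch\ge r\ge0$ and $\Psi\le-\kappa d-\ch(G-\Lambda)$. If $l\le0$ and $d<\Theta$, then $\ch\ge1$ because (B1) holds, and $\Psi\le-\ch(G-G_0)$ while $d\le CA$. This proves \eqref{eq:Psi}.

Every bad block has $d+A|\ch|\ge c\min(\eta',1)A$. So the term $C\sqrt\alpha A$ in $\err$ is absorbed once $\alpha$ is small. By \eqref{eq:dlower}, $d+A|\ch|\ge c\alpha AN$, which absorbs the term $o(A)N$. Thus $\Psi+\err\le-4c_\alpha AN$ for some $c_\alpha>0$.

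\emph{Step 4: summation.} Fix $j$, $j'$ and $k'$. A segment adjacent to an anchor other than $0$ or $T$ is long. The short segments are therefore determined by the interior dates, and $X(B)$ depends on the anchors only through the family of rounded pieces. Let $\bar X$ be the sum of $X$ over the interior dates and over all families of $O(N)$ disjoint grid intervals that lie in regimes $j,\dots,j'+1$ and avoid the short segments. Then $\max\sum_BX(B)\le\bar X$.

There are at most $3^{CN/\epsilon^2}=e^{o(A)N}$ families. For each, the factors of $X$ are independent, and $\E e^{(1-1/A)\rho^2/2}\le A^{CN}$. To sum over the dates, first choose which segments are short, in at most $2^{k'+1}$ ways. The dates are then determined by $k'$ parameters: the lengths of the short segments, and one position for each maximal group of dates linked by short segments that does not reach $0$ or $T$. The positions are ordered, so their regimes can be chosen in $C^N$ ways. Each position then has at most $Kn$ values. Lemma \ref{l:factor} now gives $\E\bar X\le e^{\beta o(A)N}$.

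There are $O(mN)$ triples $(j,j',k')$ of size $N$, and $O(N^2)$ of them can occur in case (B2). On an event of probability tending to one, $\sum\Omega_{jj'}$ is thus bounded by a variable whose mean is at most $C\sum_{N\ge1}N^2e^{-\beta(c_\alpha A-o(A))N}\to0$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{t:growing}(i)}

For $l\le m_*$ we have $d_{m-l}\ge lD$. For $l>m_*$, add the date $T_{\lceil m/2\rceil}$ to an optimal partition with $m-l$ dates. Each side of it has at most $m_*$ interior true dates, and together the two sides lack at least $l-1$ dates. Completing each side with the true dates of the other gives $d_{m-l}\ge(l-1)D$. Lemma \ref{l:peierls} therefore applies, with a smaller $\eta$, to $D_*=(1-1/m_*)\max\{(1+\eta)\Theta,cA\}$.

Let $N_*(\tau)$ be the total size of the bad blocks of $\tau$. The other blocks have zero charge, so the charges of the bad blocks sum to zero. Hence the factors $(ne^{\beta G/2})^{-\ch}$ multiply to one, and repairing all bad blocks gives an admissible partition with $m$ dates.

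Fix the index pairs $(j,j')$ of the bad blocks, and all fitted dates not interior to them. The sum of $p_T(\tau)e^{c_\alpha\beta AN_*(\tau)}$ over the interior dates is at most $\prod\Omega_{jj'}$ times the mass of the repaired partitions. For given index pairs, different choices of the fixed dates give disjoint sets of repaired partitions. Summing over the fixed dates and then over the index pairs,
\begin{equation}\label{eq:peierls}
\sum_{\tau:\,N_*(\tau)\ge1}p_T(\tau)e^{c_\alpha\beta AN_*(\tau)}\le\prod_{j<j'}(1+\Omega_{jj'})-1=\op(1).
\end{equation}

Suppose $N_*=0$. Then the anchor at $j$, if there is one, is $\tau_j$. An index $i\in\I^+$ without an anchor lies in a block with zero charge and $d(B)<\eta'A$. By \eqref{eq:miss}, each interior true date of that block has a fitted date within $C\eta'n$. So $|\tau_i-T_i|\le\max(\alpha,C\eta')n$ for all $i\in\I^+$.

Suppose $N_*\ge1$. By \eqref{eq:dlower}, blocks that are not bad have size at most $C/\alpha$. The last anchor at an index not exceeding $i$ is thus within $O(N_*)$ regimes of $T_i$ and within $O(N_*)$ fitted dates of $\tau_i$. Every segment has length $O(nN_*)$. So $v^2|\tau_i-T_i|=O(AN_*^2)$, with constants depending on $\alpha$.

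Since $\alpha$ and $\eta'$ can be arbitrarily small, \eqref{eq:peierls} implies \eqref{eq:loc}. Lemma \ref{l:local} completes the proof. \qed

\subsubsection*{Proof of Theorem \ref{t:growing}(ii)}

We may take $\eta$ small and work along a subsequence. We construct breaks with $D\ge(1-2\eta)\Theta$ and $p_T(\N)=\op(1)$, where $\N=\{\tau:|\tau_i-T_i|\le\epsilon n,\ i\in\I\}$. Since $\epsilon A\to\infty$, the GL law then fails, and so does \eqref{eq:est} for the quantile of level $1/9$ or $8/9$.

\emph{Step 1: the breaks.} Fix a large $R$. In this proof $c$ and $C$ do not depend on $R$. The mean alternates between $-v$ and $v$ on plateaus of length $(1+o(1))n$. At each of the first $m_1/2$ changes, where $m_1=o(m)$ is even, we insert a regime of mean zero and even length $\ell\sim n/R^4$. We call these changes \emph{stairs} and the other $m-m_1$ changes \emph{jumps}. Put $D_0=\ell v^2$. It will be of order $\Theta=o(n)$, so $v\to0$.

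The \emph{window} of a change is the interval of radius $R\ell$ about its center. A fit with no date in a window costs at least $RD_0$ there. A fit with one date in the window of a stair costs at least $(1-C/\sqrt R)D_0$ there. Indeed, if its cost is at most $D_0$, its two levels are within $Cv/\sqrt R$ of $\pm v$, and they must also fit the middle regime. Hence $d_{m-l}\ge l(1-C/\sqrt R)D_0$ for all $l$.

Suppose first that $\Lambda/M\to\infty$, so that $\Theta\sim\Lambda$. Take $m_1=2$, $D_0=(1-\eta)\Lambda$ and $\I=\{1,2,3\}$. On $\N$, the first three segments contribute at least $-\Op(1)$ to $H$. Replace $\tau_1,\tau_2$ by the ends of an interval $I\subset(T_1,T_1+\epsilon n/2]$. Fitting $-v$ and $v$ on its two sides shows that the contribution becomes at most $D_0-\chi^2(I)+o(A)$. Lemma \ref{l:spike}(i) with $k=1$ gives $p_T(\N)=\op(1)$.

From now on $\Lambda\le CM$. Choose $m_1$ with $M_1=\log m_1\sim(1-\eta)M$. Let $\Theta_1$ be \eqref{eq:Theta} with $m_1$ in place of $m$, so that $\Theta_1\ge(1-\eta-o(1))\Theta$. With $G_0=\Lambda+2M/\beta_1$, let
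\[
\Theta_2=\max_{0\le\rho\le\sqrt{2M_1}}\Big\{\rho+\sqrt{G_0+\rho^2+(2M_1-\rho^2)/\beta_1}\Big\}^2 .
\]
Both are of order $M$, and $\Theta_2-\Theta_1\ge cM$. Take $D_0=(\Theta_1+\Theta_2)/2$. If $\beta\ge1$, the maximizer in $\Theta_2$ is $\sqrt{2M_1}$. In all cases, multiplying the maximizer by a constant slightly below one gives a $\rho$ with
\begin{equation}\label{eq:rho}
\rho^2\le(2-c)M_1,\qquad D_0-2\rho\sqrt{D_0}\le G_0+(2M_1-\rho^2)/\beta-cM .
\end{equation}
Since $D_0\ge\Theta_1\ge2M_1(1+\sqrt2)^2$, the ratio $a=\rho/\sqrt{D_0}$ is at most $\sqrt2-1$.

\emph{Step 2: typical partitions in $\N$.} Let $i=m_1+1$ and $\I=\{i-1,i,i+1\}$. On $\N$, $\tau_i$ is an anchor at $i$, so the charges sum to zero on each side of it. The proof of Lemma \ref{l:peierls} uses $n$ only through the bounds in Assumption \ref{a:breaks}, so the lemma applies to subsamples with the same $n$. For the blocks on the left, apply it to $(0,T_{i+1}]$ with $D_*=(\Theta_1+D_0)/2$. For those on the right, apply it to $(T_{i-1},T]$ with $D_*=2\Theta$. By Step 1 its hypotheses hold for large $R$. The proof of \eqref{eq:peierls}, with a separate $G$ on each side, shows that the partitions in $\N$ with a block of type (B1) have mass $\op(1)$.

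Let $\N^*$ be the rest of $\N$, and let $\tau\in\N^*$. Every window contains a date of $\tau$, and the window of every stair contains at least two. Otherwise Step 1 would give a block with $d(B)\ge D_*$. (If the only date in the window of a stair is an anchor, all but $O(\alpha A)$ of the cost falls on one side of it.) By counting, each stair has exactly two dates, each jump has exactly one, and no date lies outside the windows. The segment between the two dates of a stair is long. By Lemma \ref{l:budget} and $M\le CD_0$, the fitted mean on each plateau is within $Cv/R^2$ of $\pm v$.

\emph{Step 3: removing a date on the left.} For an ascending stair, let $u_t$ equal $-av$ and $av$ on the two halves of the middle regime, and zero elsewhere. Reverse the signs for a descending stair. Then $\|u\|^2=\rho^2$. Call the stair \emph{masked} if $|\sum_J(e_t-u_t)|\le C_2\sqrt n$ for all intervals $J$ in its window. Choose $C_2$ so that this event has probability at least $1/2$ when $u=0$. By symmetry and the formula for a Gaussian shift, each stair is masked with probability at least $e^{-\rho^2/2}/2$. By independence and \eqref{eq:rho}, at least $cm_1e^{-\rho^2/2}$ stairs are masked.

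Consider a masked ascending stair, with time measured in units of $\ell$ and levels in units of $v$. The mean plus $u$ takes the values $-1,-a,a,1$, with knots at $-\frac12,0,\frac12$. A fit with levels $-1,1$ and one date at $0$ has squared error $(1-a)^2$. A fit with levels $-1,\theta,1$ and any two dates has squared error at least $a^2$. To see this, fix $\theta$. The error is piecewise linear in the dates, so it is minimized with both dates at knots. The dates $\pm\frac12$ give at least $a^2$. Any other choice fits half of the middle regime by $\pm1$, and gives at least $(1-a)^2/2\ge a^2$.

For $\tau\in\N^*$, replace the two dates of a masked stair by one date within $\epsilon n$ of its center, and keep the fitted plateau means. The old middle segment is long, so its fitted mean is $O(v)$. All cross terms with $e-u$ are therefore $O(v\sqrt n)=o(A)$. The errors in the plateau means contribute at most $CD_0/R$. So $S_T$ increases by at most
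\[
\{(1-a)^2-a^2\}D_0+CD_0/R+o(A)=D_0-2\rho\sqrt{D_0}+CD_0/R+o(A).
\]

\emph{Step 4: adding a date on the right.} If $\beta\le1$, add a date in the middle third of any plateau to the right of $T_i$. There are at least $cmn=ne^{\beta(G_0-O(1))/2}$ choices, and $S_T$ does not increase.

If $\beta>1$, put $W_l=(T_l,T_l+\epsilon n/2]$ for $l>i$. Retain those jumps for which $|\sum_Je_t|\le C_2\sqrt n$ for all intervals $J$ in the window that avoid $W_l$. At least $m/4$ jumps are retained, and the selection is independent of the errors in the sets $W_l$. At a retained jump, replace the fitted date by the two ends of an interval $I\subset W_l$ with $|I|\ge h$. Keep the plateau means and fit the sample mean on $I$. By \eqref{eq:modulus}, $S_T$ changes by at most $-\chi^2(I)+CD_0/R+o(A)$. By Lemma \ref{l:spike}(i), the sum of $e^{\beta\chi^2(I)/2}$ over these choices is at least $n^2e^{\beta(G_0-o(M))/2}$.

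\emph{Step 5: conclusion.} Together, Steps 3 and 4 produce admissible partitions with $m$ dates. Each arises from at most $Cn^2$ members of $\N^*$ if $\beta\le1$, and from at most $Cn^3$ if $\beta>1$. Their total mass is at most one. Therefore
\[
1\ge p_T(\N^*)\exp\Big\{\frac\beta2\Big[G_0+\frac{2M_1-\rho^2}{\beta}-D_0+2\rho\sqrt{D_0}-\frac{CD_0}{R}-o(M)\Big]\Big\}.
\]
By \eqref{eq:rho}, the bracket is at least $cM/2$ for large $R$. Hence $p_T(\N^*)=\op(1)$, and so $p_T(\N)=\op(1)$. \qed

\subsubsection*{Proof of Proposition \ref{p:lower}}

Let $k=\lfloor m/6\rfloor$. Divide the sample into $m-2k+1$ cells of asymptotically equal length, each of length at least $2\ell$, where $\ell\sim3n/4$. Their base levels alternate between $0$ and $Rv$. In an \emph{active} cell, the mean is shifted by $-v/2$ on the first half and by $v/2$ on the second. Choose $v$ so that $D_0=\ell v^2/2=(8-\eta/2)\log m$.

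Under the first prior, $k$ cells chosen uniformly among the first $2k$ are active, and so are $k$ among the next $2k$. Under the second prior, the numbers are $k+1$ and $k-1$. In both cases there are $m$ breaks. Under the first prior $T_{3k}$ is the right end of cell $2k$, and under the second it is at least $\ell$ earlier.

Consider the windows of radius $\ell/R$ about the cell boundaries, and the remaining parts of the active cells. These $m$ intervals are disjoint. A fit with no date in one of them costs at least $(1-2/R)D_0$ there. So $D\ge(8-\eta)\log m$ for large $R$.

It remains to show that the two laws of the data are close in total variation. The active and inactive distributions of a cell have a common component of mass $\varpi=m^{-1+\eta/16+o(1)}$, which we may take to be the same for all cells. The data can thus be simulated from an experiment that hides the state of each cell with probability $\varpi$ and reveals it otherwise. In that experiment, the numbers of cells revealed as active and as inactive in the two groups are sufficient. They are independent binomial variables with success probability $1-\varpi$, based on $k$ trials under the first prior and $k\pm1$ under the second. Since $k\varpi(1-\varpi)\to\infty$, the total variation distance tends to zero. \qed

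\end{document}
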